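\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\T{{\mathbb T}}
\def\M{{\mathbb M}}
\def\F{{\mathcal F}}
\def\ee{\mathrm{e}}
\def\dd{\,\mathrm{d}}

\begin{document}

\centerline{\Large\bf Two logarithms or three?}
\medskip
\centerline{\large\bf Upper limits of the minimum of a branching random walk}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small

\noindent{\slshape\bfseries Summary.} For the minimum $\M_n$ of a branching random walk in the boundary case, the main theorem of Hu \cite{H16} asserts that $\limsup_n (\M_n-\frac32\log n)/\log\log\log n=1$ almost surely on survival. We show that this assertion is false, and give a short proof of the correct law: on survival, $\limsup_n(\M_n-\frac32\log n-\log\log n)$ is almost surely a finite real number. The same proof shows that the triple logarithm is correct along the generations $n=2^j$. Neither the third moment nor the non-lattice assumption of \cite{H16} is needed.

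\medskip

\noindent{\slshape\bfseries Résumé.} Nous montrons que la loi en $\log\log\log n$ énoncée dans \cite{H16} pour les limites supérieures de $\M_n-\frac32\log n$ est fausse, et donnons une preuve courte de la loi correcte, en $\log\log n$. Le triple logarithme reste valable le long des générations $n=2^j$.

}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Consider a branching random walk $\{V(u),u\in\T\}$ on $\R$, started from one particle at $0$. Each particle has a family of children whose displacements form an independent copy of a fixed point process. We write $\T$ for the genealogical tree, $|u|$ for the generation of $u$, and $\nu\le\infty$ for the size of the first generation. We work in the boundary case:
\begin{equation}\label{hyp}
\e[\nu]\in(1,\infty],\qquad \e\Big[\sum_{|u|=1}\ee^{-V(u)}\Big]=1,\qquad \e\Big[\sum_{|u|=1}V(u)\ee^{-V(u)}\Big]=0 .
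\end{equation}
With $\zeta:=\sum_{|u|=1}\ee^{-V(u)}$ and $\widetilde\zeta:=\sum_{|u|=1}V(u)^+\ee^{-V(u)}$, the usual integrability conditions are
\begin{eqnarray}
&&\sigma^2:=\e\Big[\sum_{|u|=1}V(u)^2\ee^{-V(u)}\Big]<\infty, \label{var}\\
&&\e\Big[\zeta(\log^+\zeta)^2+\widetilde\zeta\log^+\widetilde\zeta\Big]<\infty. \label{int}
\end{eqnarray}
Let $\p^*$ denote $\p$ conditioned on the survival of $\T$, and put
$$\M_n:=\min_{|u|=n}V(u),\qquad m_n:=\frac32\log n .$$

Under $\p^*$, the sequence $\M_n-m_n$ is tight \cite{AbR,BZ09,Mallein}, and it converges in law in the non-lattice case \cite{A13}. The almost sure behavior is different. Hu and Shi \cite{HS09} found, under stronger moment conditions, that $\M_n/\log n$ has lower limit $\frac12$ and upper limit $\frac32$. The lower limits were refined in \cite{AS14,H15}.

For the upper limits, Theorem 1.1 of Hu \cite{H16} assumes \eqref{hyp}--\eqref{int}, that $\e[\sum_{|u|=1}(V(u)^+)^3\ee^{-V(u)}]<\infty$, and that $\log\zeta$ is non-lattice. Its conclusion is
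\begin{equation}\label{claim}
\limsup_{n\to\infty}\frac{\M_n-m_n}{\log\log\log n}=1,\qquad \p^*\mbox{-a.s.}
\end{equation}
Our aim was a simpler proof of \eqref{claim}. No proof can be given, because {\it \eqref{claim} fails for every branching random walk satisfying these hypotheses}. (One such walk has two children with independent Gaussian displacements of mean and variance $2\log2$.) The correct statement is the following.

\begin{theorem}\label{T:main}
Assume \eqref{hyp}, \eqref{var} and \eqref{int}. Then $\p^*$-a.s.,
\begin{equation}\label{main}
-\infty<\limsup_{n\to\infty}\Big(\M_n-\frac32\log n-\log\log n\Big)<\infty .
\end{equation}
In particular $\limsup_{n}(\M_n-m_n)/\log\log n=1$, and the upper limit in \eqref{claim} is $+\infty$, $\p^*$-a.s.
\end{theorem}

We obtain it from a result on subsequences, which also shows how much of \eqref{claim} is true.

\begin{theorem}\label{T:sub}
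Assume \eqref{hyp} and \eqref{var}. For a strictly increasing sequence $(n_j)_{j\ge1}$ of positive integers, let
$$L:=\limsup_{j\to\infty}\big(\M_{n_j}-m_{n_j}-\log\log j\big).$$
\begin{description}
\item[(Lower bound)] If $n_j-n_{j-1}\ge n_j^{2/3}$ for all large $j$, then $L>-\infty$, $\p$-a.s.
\item[(Upper bound)] If \eqref{int} holds, then $L<\infty$, $\p^*$-a.s.
\end{description}
\end{theorem}

Theorem \ref{T:main} is the upper bound for $n_j=j$ together with the lower bound for $n_j=j^3$. Indeed $j^3-(j-1)^3\ge j^2$ and $\log\log j^3=\log\log j+\log3$. Taking $n_j=2^j$ in both bounds gives, under \eqref{hyp}--\eqref{int},
\begin{equation}\label{dyadic}
\limsup_{j\to\infty}\frac{\M_{2^j}-m_{2^j}}{\log\log\log 2^j}=1,\qquad\p^*\mbox{-a.s.}
\end{equation}

The proof of \eqref{claim} in \cite{H16} passes from the dyadic generations to all generations through its Lemma 4.5, which asserts that $\max_{n\le k\le2n}\M_k-m_n$ is tight from above under $\p^*$. That lemma is false:

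\begin{proposition}\label{P:window}
Assume \eqref{hyp} and \eqref{var}. For every $x\in\R$,
$$\lim_{n\to\infty}\p\Big(\max_{n\le k\le2n}\M_k\le m_n+x\Big)=0.$$
\end{proposition}

Remark \ref{R:gap} locates the error in its proof.

Here is the heuristic behind these results. Given the early generations, the event $\{\M_n>m_n+\lambda\}$ has probability about $\exp(-c\,\ee^\lambda)$, with $c>0$ random. The record value of $\lambda$ in $j$ independent trials is then $\log\log j+O(1)$. Formula \eqref{claim} corresponds to one trial between generations $n$ and $2n$. In fact there is a new trial at least every $n^{2/3}$ generations (Lemma \ref{L:key}).

Such fast decorrelation is known for branching Brownian motion. It underlies the ergodic theorem of Arguin, Bovier and Kistler \cite{ABK}; see also Flath \cite{Flath}. By that theorem, the centered maximum spends a positive fraction of time below any given level, in agreement with Proposition \ref{P:window}.

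Our lower bound keeps the scheme of the lower bound in \cite{H16}, namely a product formula and Lévy's form of the Borel--Cantelli lemma. The new point is that we condition on generation $n-n^{2/3}$ instead of $n/2$. This takes only first moment computations, so the disproof of \eqref{claim} uses no earlier result on $\M_n$. Our upper bound conditions on an early generation, an idea of Lalley and Sellke \cite{LS} also used in \cite{ABK}, and applies a fixed-time tail estimate of Mallein \cite{Mallein}. We need no stopping lines, no limit theorem for Crump--Mode--Jagers processes, no small deviation estimate, and no lemma of \cite{H16}.

Section \ref{S:2} states the facts that we quote. Section \ref{S:3} proves Theorem \ref{T:sub}, and Section \ref{S:4} proves Proposition \ref{P:window}. Empty sums, products and minima are $0$, $1$ and $+\infty$ respectively. The positive constants $c_1,\dots,c_7$ and $C$ depend only on the reproduction law. Numbers of statements and displays in \cite{H16} refer to its revised arXiv version.

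\section{Preliminaries}\label{S:2}

\subsection{Two facts on centered random walks}

Let $(S_n)$ be a centered random walk with finite positive variance, started from $x$ under $\p_x$ and from $0$ under $\p$. Set $\underline S_n:=\min_{0\le i\le n}S_i$. By Aïdékon and Shi (\cite{AS14}, Lemma 2.2), for $x\ge0$, $b\ge a\ge0$ and $n\ge1$,
\begin{equation}\label{ballot}
\p_x\big(S_n\in[a,b],\ \underline S_n\ge0\big)\le c_1(1+x)(1+b-a)(1+b)\,n^{-3/2}.
\end{equation}

Let $R$ be the renewal function of the strict ascending ladder heights of $S$, with $R(0)=1$ and $R=0$ on $(-\infty,0)$. It grows linearly (Feller \cite{Feller}, p.~612, and the renewal theorem), and it is harmonic for the walk $-S$ killed below $0$ (Tanaka \cite{Tanaka}):
\begin{equation}\label{harm}
c_2(1+x)\le R(x)\le c_3(1+x),\qquad \e[R(x-S_1)]=R(x),\qquad x\ge0 .
\end{equation}

\subsection{Facts on the branching random walk}

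From now on \eqref{hyp} and \eqref{var} are in force; note that $\sigma^2>0$ because $\e[\nu]>1$. Let $u_i$ be the ancestor of $u$ in generation $i$. The many-to-one formula (\cite{Shi}, Theorem 1.1) provides a centered random walk $S$ of variance $\sigma^2$ such that, for measurable $f\ge0$,
\begin{equation}\label{many}
\e\Big[\sum_{|u|=n}\ee^{-V(u)}f\big(V(u_1),\dots,V(u_n)\big)\Big]=\e\big[f(S_1,\dots,S_n)\big].
\end{equation}

Let $\F_n$ be generated by the first $n$ generations. The sums $\sum_{|u|=n}\ee^{-V(u)}$ form a nonnegative martingale of mean $1$. Hence the minimum defining $\M_n$ is attained whenever generation $n$ is nonempty, and by the maximal inequality,
\begin{equation}\label{inf}
\p\Big(\inf_{u\in\T}V(u)<-\alpha\Big)\le\ee^{-\alpha},\qquad\alpha\ge0 .
\end{equation}
Write $F_r(x):=\p(\M_r\le x)$. The branching property gives, for $0\le t\le n$ and $b\in\R$,
\begin{equation}\label{prod}
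\p(\M_n>b\mid\F_t)=\prod_{|u|=t}\big(1-F_{n-t}(b-V(u))\big).
\end{equation}

The next two facts require \eqref{int}. They hold in both the lattice and non-lattice cases, and we use them only for the upper bound. First, the derivative martingale converges almost surely (\cite{BK04}, and the appendix of \cite{A13}):
\begin{equation}\label{deriv}
D_n:=\sum_{|u|=n}V(u)\ee^{-V(u)}\to D_\infty,\qquad\mbox{with }D_\infty>0\quad\p^*\mbox{-a.s.}
\end{equation}
Second, by Mallein (\cite{Mallein}, Theorem 4.1; see also the introduction of \cite{CL}), for all large $n$,
\begin{equation}\label{tail}
F_n(m_n-y)\ge c_4(1+y)\ee^{-y},\qquad 0\le y\le\sqrt n .
\end{equation}

\section{Proof of Theorem \ref{T:sub}}\label{S:3}

We begin with two estimates on the functions
$$v_r(x):=\ee^{x}F_r(-x),\qquad r\ge0,\ x\in\R .$$
The first is a standard truncated first moment bound, as in \cite{AS10}.

\begin{lemma}\label{L:crude}
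For all $r\ge1$ and $x\in\R$, we have $v_r(x)\le c_5(1+x^+)\,r^{-5/4}$. In particular, taking $x=-\log r$,
\begin{equation}\label{logr}
F_r(\log r)\le c_5\,r^{-1/4}.
\end{equation}
\end{lemma}

{\noindent\bf Proof of Lemma \ref{L:crude}.} Let $\alpha:=x+m_r$. If $\alpha<0$, then $v_r(x)\le\ee^x\le r^{-3/2}$. If $\alpha\ge0$, then \eqref{inf} and \eqref{many} give
\begin{eqnarray*}
F_r(-x)&\le&\ee^{-\alpha}+\e\big[\ee^{S_r}1_{(S_r\le-x,\ \underline S_r\ge-\alpha)}\big]\\
&\le&\ee^{-\alpha}+\ee^{-x}\,\p_\alpha\big(S_r\in[0,m_r],\ \underline S_r\ge0\big).
\end{eqnarray*}
By \eqref{ballot}, $v_r(x)\le r^{-3/2}\big(1+c_1(1+\alpha)(1+m_r)^2\big)$. We conclude since $1+\alpha\le(1+x^+)(1+m_r)$ and $(1+m_r)^3=O(r^{1/4})$. $\Box$

\medskip

The integral in the next lemma goes back to Bramson \cite{B83}. Its convergence as $r\to\infty$ is known under further assumptions \cite{BDZ,CL}. We need only a bound, which we obtain by comparison with the linear equation on a half-line, as is done for the Fisher--KPP equation (see e.g.\ \cite{HNRR}).

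\begin{lemma}\label{L:moment}
For all $r\ge0$, we have $\int_0^\infty x\,v_r(x)\dd x\le c_6$.
\end{lemma}

{\noindent\bf Proof of Lemma \ref{L:moment}.} A union bound over the first generation and \eqref{many} show that
$$v_{r+1}(x)\le\ee^x\,\e\Big[\sum_{|u|=1}F_r(-x-V(u))\Big]=\e[v_r(x+S_1)].$$
Put $I_r:=\int_\R R(x)v_r(x)\dd x$ and $\varepsilon_r:=\sup_{x<0}v_r(x)$. Integrate the last inequality against $R$, change variables, and use \eqref{harm} for $y\ge0$:
$$I_{r+1}\le\int_\R\e[R(y-S_1)]\,v_r(y)\dd y\le I_r+\varepsilon_r\,\e\Big[\int_{-\infty}^0R(y-S_1)\dd y\Big].$$
The last expectation is at most $c_3\,\e[|S_1|+S_1^2]<\infty$. Moreover $I_0=0$, $\varepsilon_0\le1$, and $\varepsilon_r\le c_5r^{-5/4}$ for $r\ge1$ by Lemma \ref{L:crude}. So $\sup_rI_r<\infty$, and the lemma follows from $R(x)\ge c_2x$. $\Box$

\medskip

The third lemma is the main step. It says that knowing the process until shortly before generation $n$ rarely reduces the chance that $\M_n$ is large by much. Define
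$$t(n):=n-\lfloor n^{2/3}\rfloor,\qquad \delta(\alpha):=c_7(1+\alpha)\ee^{-\alpha}.$$

\begin{lemma}\label{L:key}
The constant $c_7$ can be chosen so that for every $\alpha\ge0$, all $n\ge n_0(\alpha)$ and all $|\lambda|\le\frac1{10}\log n$, the inequality
\begin{equation}\label{key}
\p\big(\M_n>m_n+\lambda\mid\F_{t(n)}\big)\ge\exp(-\ee^{\lambda+\alpha})
\end{equation}
holds with probability at least $1-\delta(\alpha)$.
\end{lemma}

{\noindent\bf Proof of Lemma \ref{L:key}.} Write $t:=t(n)$, $r:=n-t$, $b:=m_n+\lambda$ and
$$Y:=\sum_{|u|=t}F_r(b-V(u))=\ee^b\sum_{|u|=t}\ee^{-V(u)}\,v_r(V(u)-b).$$
Since $b\le\frac85\log n$ and $\frac85-1<\frac23$, we have $b-\log t\le\log r$ for large $n$. So on $\{\M_t>\log t\}$, each term $F_r(b-V(u))$ is at most $F_r(\log r)\le\frac12$, by \eqref{logr}. As $1-p\ge\ee^{-2p}$ for $0\le p\le\frac12$, formula \eqref{prod} yields
\begin{equation}\label{e2Y}
\p(\M_n>b\mid\F_t)\ge\ee^{-2Y}\qquad\mbox{on }\{\M_t>\log t\}.
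\end{equation}

We now bound $Y$ on the event $E:=\{\inf_{u\in\T}V(u)\ge-\alpha\}$. Let $\beta:=\alpha+b\ge0$. Because $F_r$ is nondecreasing, $v_r(x)\le\ee\int_{x-1}^xv_r(y)\dd y$ for all $x$. Hence, by \eqref{many} and \eqref{ballot},
\begin{eqnarray*}
\e[Y1_E]&\le&\ee^b\,\e_\alpha\big[v_r(S_t-\beta)\,1_{(\underline S_t\ge0)}\big]\\
&\le&\ee^{b+1}\int_\R v_r(y)\,\p_\alpha\big(y+\beta\le S_t\le y+\beta+1,\ \underline S_t\ge0\big)\dd y\\
&\le&2c_1(1+\alpha)\,\ee^{b+1}\,t^{-3/2}\int_{-\beta-1}^\infty(y+\beta+2)\,v_r(y)\dd y .
\end{eqnarray*}
In the last integral, the range $y\ge\beta+2$ contributes at most $2c_6$, by Lemma \ref{L:moment}. The remaining range contributes at most $c_5(2\beta+4)^3r^{-5/4}$, by Lemma \ref{L:crude}. This is less than $1$ for large $n$, since $\beta\le\alpha+2\log n$. Also $\ee^bt^{-3/2}=\ee^\lambda(n/t)^{3/2}\le2\ee^\lambda$ for large $n$. Therefore
$$\e[Y1_E]\le C(1+\alpha)\,\ee^\lambda,\qquad n\ge n_0(\alpha).$$

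By \eqref{e2Y}, \eqref{logr}, \eqref{inf} and Markov's inequality, \eqref{key} fails with probability at most
$$\p(\M_t\le\log t)+\p(E^c)+\p\big(2Y1_E>\ee^{\lambda+\alpha}\big)\le c_5t^{-1/4}+\ee^{-\alpha}+2C(1+\alpha)\ee^{-\alpha}.$$
For large $n$ the first term on the right is at most $\ee^{-\alpha}$, so $c_7:=2+2C$ works. $\Box$

\medskip

{\noindent\bf Proof of Theorem \ref{T:sub}.} In both parts, we use that $n_j\ge j$.

\medskip

{\noindent\it Proof of the lower bound.} Fix $\alpha\ge0$, and consider only large $j$. Let $t_j:=t(n_j)$ and
$$A_j:=\big\{\M_{n_j}>m_{n_j}+\log\log j-\alpha\big\},\qquad G_j:=\big\{\p(A_j\mid\F_{t_j})\ge1/j\big\}.$$
Lemma \ref{L:key}, with $\lambda=\log\log j-\alpha$, gives $\p(G_j^c)\le\delta(\alpha)$.

For $N\ge1$, let $B_N:=\{\sum_j1_{G_j}/j\le N\}$. Then
$$N\ge\sum_j\frac{\p(B_N\cap G_j)}j\ge\sum_j\frac{(\p(B_N)-\delta(\alpha))^+}j ,$$
which forces $\p(B_N)\le\delta(\alpha)$. Letting $N\to\infty$, we find that $\sum_j\p(A_j\mid\F_{t_j})=\infty$ with probability at least $1-\delta(\alpha)$.

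The spacing assumption gives $t_j\le n_j\le t_{j+1}$, so $A_j\in\F_{t_{j+1}}$. By Lévy's conditional Borel--Cantelli lemma \cite{Levy}, infinitely many $A_j$ occur almost surely on $\{\sum_j\p(A_j\mid\F_{t_j})=\infty\}$. Thus $\p(L\ge-\alpha)\ge1-\delta(\alpha)$, and we let $\alpha\to\infty$. $\Box$

\medskip

{\noindent\it Proof of the upper bound.} Fix $\varepsilon>0$ and define
$$\widetilde D_k:=\sum_{|u|=k}V(u)\ee^{-V(u)}1_{(V(u)\le k^2)},\qquad H_k:=\big\{\M_k>\log k,\ \widetilde D_k\ge\varepsilon\big\}.$$
By \eqref{many}, $\e|D_k-\widetilde D_k|=\e[S_k1_{(S_k>k^2)}]\le\sigma^2/k$. By \eqref{logr}, $\p(\M_k\le\log k)\le c_5k^{-1/4}$. Both bounds are summable over the powers of $2$. In view of \eqref{deriv}, almost surely on $\{D_\infty>\varepsilon\}$, the event $H_k$ holds whenever $k$ is a large enough power of $2$.

Let $k_j$ be the largest power of $2$ not exceeding $j^{1/5}$, and set
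$$\lambda_j:=\log\log j+\log\frac4{c_4\varepsilon}.$$
For large $j$ we have $0\le\lambda_j\le\frac12\log k_j$ and $k_j^2\le(n_j-k_j)^{1/2}$. On $H_{k_j}$, take $|u|=k_j$ with $V(u)\le k_j^2$. Then $y:=V(u)-\lambda_j$ satisfies $0\le V(u)/2\le y\le(n_j-k_j)^{1/2}$. Since $m_{n_j}\ge m_{n_j-k_j}$, \eqref{tail} gives
$$F_{n_j-k_j}\big(m_{n_j}+\lambda_j-V(u)\big)\ge\frac{c_4}2\,\ee^{\lambda_j}\,V(u)\ee^{-V(u)} .$$
By \eqref{prod} and $1-p\le\ee^{-p}$, we get on $H_{k_j}$ that
$$\p\big(\M_{n_j}>m_{n_j}+\lambda_j\mid\F_{k_j}\big)\le\exp\Big(-\frac{c_4}2\,\ee^{\lambda_j}\,\varepsilon\Big)=j^{-2}.$$
As $H_{k_j}\in\F_{k_j}$, the events $H_{k_j}\cap\{\M_{n_j}>m_{n_j}+\lambda_j\}$ have summable probabilities, so only finitely many of them occur. Hence $L\le\log\frac4{c_4\varepsilon}$ almost surely on $\{D_\infty>\varepsilon\}$. Let $\varepsilon\to0$ and recall that $D_\infty>0$, $\p^*$-a.s. $\Box$

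\section{Proof of Proposition \ref{P:window}}\label{S:4}

Fix $x\in\R$ and $\alpha\ge0$, and let $\rho:=\exp(-\ee^{x+\alpha})\in(0,1)$. Put $d:=\lceil(2n)^{2/3}\rceil$, $J:=\lfloor n/d\rfloor$, and $n_j:=n+jd$ for $0\le j\le J$. For $1\le j\le J$, we have $t_j:=t(n_j)\ge n_{j-1}$. Define
$$A_j:=\{\M_{n_j}>m_{n_j}+x\},\qquad G_j:=\{\p(A_j\mid\F_{t_j})\ge\rho\},\qquad N:=\sum_{j=1}^J1_{G_j}.$$
For large $n$, Lemma \ref{L:key} gives $\e[J-N]\le J\delta(\alpha)$, so $\p(N<J/2)\le2\delta(\alpha)$. Conditioning successively on $\F_{t_J},\dots,\F_{t_1}$ shows that
$$\e\Big[\prod_{j=1}^J(1-\rho)^{-1_{G_j}}\,1_{A_j^c}\Big]\le1 .$$
Therefore
$$\p\Big(\max_{n\le k\le2n}\M_k\le m_n+x\Big)\le\p\Big(\bigcap_{j=1}^JA_j^c\Big)\le(1-\rho)^{J/2}+2\delta(\alpha).$$
Let $n\to\infty$, so that $J\to\infty$, and then let $\alpha\to\infty$. $\Box$

\begin{remark}\label{R:gap}
{\rm The proof of Lemma 4.5 in \cite{H16} first establishes, in its display (4.15), a bound $\p(A\cap B)\le2\varepsilon$. There $A$ is the event that the tree survives while the derivative martingale is small, and $B$ is the event that $\M_k$ is large for some $k$ in a window of length of order $n$. To remove $A$, the proof selects from a stopping line a particle whose subtree realizes $A$. Display (4.17) then bounds the probability that this subtree realizes $B$ by $\p(A\cap B)$. But the subtree was selected because it realizes $A$, so the relevant quantity is $\p(B\mid A)$. Since $\p(A)$ is itself small, (4.15) does not control it.

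Proposition \ref{P:window} also contradicts the last sentence of Theorem 1.4 in \cite{H16}, which concerns $\max_{n\le k\le2n}\M_k$, when $\lambda\to\infty$ slowly enough. Our results do not contradict the moderate deviation estimates of \cite{H16} for a single generation, nor its theorem on Mandelbrot's cascades.}
\end{remark}

\end{document}
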